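\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbf G}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}{\mathcal}
\newcommand{\epi}[2]{\begin{center}``#1''\end{center}\begin{flushright}--- #2\end{flushright}}

\title{Ramsey properties of random and randomly perturbed graphs:\\ cliques of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random Ramsey theorem of R\"odl and Ruci\'nski, its asymmetric extension and its analogue for randomly perturbed graphs all concern target graphs of fixed size. We remove this restriction. Our main result is that there is an absolute constant $C$ such that, for every graph $H$ other than a matching and every $r\ge2$, the random graph $G(n,p)$ is $(H,r)$-Ramsey with high probability once $n\ge R(H;r)^Cp^{-m_2(H)}$. The same holds for hypergraphs, with $C$ depending only on the uniformity.

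Using this, we determine the threshold for $G(n,p)$ to be $(K_t,K_s)$-Ramsey up to an absolute constant factor, for all $t\ge s\ge3$, however these depend on $n$. For $t\ge s\ge5$ we also answer the question of Krivelevich, Sudakov and Tetali on randomly perturbed graphs for cliques of every size, extending a theorem of Das and Treglown. It turns out that a dense starting graph lowers the order of the threshold precisely when $st^2=o(\log n)$.

The main idea is to describe a colouring by its restriction to the edges meeting a small set of vertices, in place of the sparse set of edges used in the container method.
\end{abstract}

\maketitle

\section{Introduction}

\epi{Now I'm opening out like the largest telescope that ever was!}{Lewis Carroll, \emph{Alice's Adventures in Wonderland} (1865)}

Let $G$ and $H$ be $u$-uniform hypergraphs, or \emph{$u$-graphs}. We call $G$ \emph{$(H,r)$-Ramsey} if its edges cannot be $r$-coloured without a monochromatic copy of $H$. The \emph{Ramsey number} $R(H;r)$ is the order of the smallest complete $u$-graph with this property. Similarly, a graph is \emph{$(K_t,K_s)$-Ramsey} if each red/blue colouring of its edges has a red $K_t$ or a blue $K_s$. Classical Ramsey theory lets the target grow inside a complete host, while the theory of random graphs fixes the target and lets the host become sparse. Here we do both at once.

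\subsection{Ramsey properties of random graphs}
In the random $u$-graph $G^{(u)}(n,p)$, each $u$-subset of $[n]$ is an edge with probability $p$, independently. We write $G(n,p)$ when $u=2$. The relevant parameter of the target is
\[m_u(H):=\max\left\{\frac{e(H')-1}{v(H')-u}:H'\subseteq H,\ v(H')>u\right\}.\]
In particular, $m_2(K_t)=(t+1)/2$.

\begin{theorem}[\cite{rr1,rr2}]\label{thm:rr}
Fix $r\ge2$ and a graph $H$ containing a cycle. There are $c(H,r),C(H,r)>0$ such that with high probability $G(n,p)$ is $(H,r)$-Ramsey if $p\ge C(H,r)n^{-1/m_2(H)}$, and is not if $p\le c(H,r)n^{-1/m_2(H)}$.
\end{theorem}

The first assertion, the \emph{1-statement}, was extended to hypergraphs in \cite{cg,frs}; see \cite{conlon} for a recent survey.

Whether Theorem~\ref{thm:rr} says anything about large $H$ depends on the size of $C(H,r)$. The original proof gives a tower-type bound. R\"odl, Ruci\'nski and Schacht made this doubly exponential for two colours \cite{rrs1}. They improved it again \cite{rrs2} using the container method \cite{bms,st}, in the manner of Nenadov and Steger \cite{ns}. The argument of Balogh and Samotij \cite{bs} bounds $C(K_t,r)$ by a fixed power of $R:=R(K_t;r)$. This is still exponential in $t$, and gives nothing once $t$ is much larger than $\sqrt{\log n}$.

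The container lemma has since been sharpened by Campos and Samotij \cite{cs} and by Campos and Cheng \cite{cc}, with strong consequences for large graphs of bounded degree. However, the power of $R$ has a different source. A union of containers is only known to miss a proportion of about $R^{-2}$ of all pairs, so the fingerprints must be that much sparser than $G(n,p)$.

For two different cliques, $t\ge s\ge3$, the exponent is the reciprocal of the asymmetric density $m_2(K_t,K_s)$, namely
\begin{equation}\label{eq:alpha}
\alpha(t,s):=\frac{t-2+2/(s+1)}{\binom t2}.\qquad\text{Note that}\quad\frac2{t+1}=\alpha(t,t)\le\alpha(t,s)<\frac2t.
\end{equation}

\begin{theorem}[\cite{msss,bms}]\label{thm:kk}
Fix $t\ge s\ge3$. There are $c(t,s),C(t,s)>0$ such that with high probability $G(n,p)$ is $(K_t,K_s)$-Ramsey if $p\ge C(t,s)n^{-\alpha(t,s)}$, and is not if $p\le c(t,s)n^{-\alpha(t,s)}$.
\end{theorem}

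This is a case of the Kohayakawa--Kreuter conjecture \cite{kk}, which is now a theorem for all fixed graphs (see \cite{mns,ksw,cmsw}).

\subsection{Ramsey properties of randomly perturbed graphs}
In the model of Bohman, Frieze and Martin \cite{bfm}, the random edges are added to an arbitrary dense graph. Krivelevich, Sudakov and Tetali \cite{kst} found how many are needed to make it $(K_t,K_3)$-Ramsey, and asked about other pairs. Das and Treglown gave the following answer. Powierski \cite{pow} independently obtained the case where $s=t$ is odd.

\begin{theorem}[\cite{dt}]\label{thm:dt}
Fix $0<d\le1/2$ and $t\ge s\ge5$. The threshold for $G\cup G(n,p)$ to be $(K_t,K_s)$-Ramsey, for the worst $n$-vertex graph $G$ of density at least $d$, is $n^{-\alpha(t,\lceil s/2\rceil)}$.
\end{theorem}

Further pairs were treated by Heath and McGinnis \cite{hm}, and the vertex-colouring problem by Calbet, Falgas-Ravry and Hyde \cite{cfh}. In all of this work the targets are fixed.

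\subsection{Our results}
Our main theorem is a 1-statement valid for all values of the parameters.

\begin{theorem}\label{thm:main}
Let $u,r\ge2$ and $C:=500u(u+1)$. Let $H$ be a $u$-graph with two intersecting edges, and set $R:=R(H;r)$. If $0<p\le1$ and
\[n\ge R^{C}p^{-m_u(H)},\]
then $G^{(u)}(n,p)$ fails to be $(H,r)$-Ramsey with probability at most $\exp(-pn^u/R^C)\le e^{-n}$.
\end{theorem}

The point is that the exponent of $R$ does not depend on $H$. For cliques, the container argument described above needs $n\ge R^{\Theta(m_2(H))}p^{-m_2(H)}$.

Both factors in Theorem~\ref{thm:main} are necessary. If $G^{(u)}(n,p)$ is $(H,r)$-Ramsey with probability at least $1/2$, then clearly $n\ge R$. Counting copies of a subgraph attaining $m_u(H)$ also gives $n\ge\frac12p^{-m_u(H)/(u+1)}$. So the logarithm of the least such $n$ is
\[\Theta_u\big(\log R(H;r)+m_u(H)\log(1/p)\big),\]
uniformly in $H$, $r$ and $p$. Moreover, by Theorem~\ref{thm:rr}, the exponent of $p$ cannot be improved for any graph containing a cycle.

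Since $R(K_t;r)\le r^{rt}$, the constant for cliques does not depend on the clique at all.

\begin{cor}\label{cor:cliques}
Let $r\ge2$ and $t\ge3$. If $r^{6000r}n^{-2/(t+1)}\le p\le1$, then $G(n,p)$ fails to be $(K_t,r)$-Ramsey with probability at most $\exp(-pn^2/r^{3000rt})\le e^{-n}$.
\end{cor}

We complement this with a matching 0-statement, and extend both to the asymmetric problem.

\begin{theorem}\label{thm:asym}
There are absolute constants $c,C>0$ such that the following holds for any integer functions $t(n)\ge s(n)\ge3$. With high probability, $G(n,p)$ is $(K_t,K_s)$-Ramsey if $p\ge Cn^{-\alpha(t,s)}$, and is not if $p\le cn^{-\alpha(t,s)}$.
\end{theorem}

This covers the whole range from triangles to cliques of order $\log n$. Finally, we turn to the perturbed model.

\begin{theorem}\label{thm:pert}
For every $0<d\le1/2$ there are $c,C>0$ such that the following hold for any integer functions $t(n)\ge s(n)\ge5$, where $p^*:=n^{-\alpha(t,\lceil s/2\rceil)}$.
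\begin{enumerate}[(i)]
\item If $p\le cp^*$ and $G_n$ is the balanced complete bipartite graph on $[n]$, then with high probability $G_n\cup G(n,p)$ is not $(K_t,K_s)$-Ramsey.
\item If $p\ge Cp^*$ and $G_n$ is any graph on $[n]$ of density at least $d$, then with high probability $G_n\cup G(n,p)$ is $(K_t,K_s)$-Ramsey.
\end{enumerate}
\end{theorem}

By \eqref{eq:alpha}, the thresholds in Theorems~\ref{thm:asym} and~\ref{thm:pert} differ by a factor of $n^{\Theta(1/(st^2))}$. Hence a dense graph saves more than a constant factor exactly when $st^2=o(\log n)$. In the diagonal case, the effect found in \cite{kst,dt} disappears when $t$ reaches $(\log n)^{1/3}$.

\subsection{Notation and organisation of the paper}
We identify a $u$-graph on $[n]$ with its edge set. The density of an $n$-vertex graph $G$ is $e(G)/\binom n2$. Logarithms are natural unless a base is shown, and $\one[\cdot]$ denotes an indicator. \emph{With high probability} (w.h.p.) means with probability tending to $1$ as $n\to\infty$. We have not optimised any constants.

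Section~\ref{sec:tools} collects our tools, Section~\ref{sec:proofs} contains the proofs of the three theorems, and Section~\ref{sec:end} lists some open problems. The routine proofs of the tools are in Appendix~\ref{sec:app}.

\section{Useful tools}\label{sec:tools}

\epi{Give us the tools, and we will finish the job.}{Winston Churchill (1941)}

\subsection{Structures in dense graphs}
The two lemmas here are not needed for Theorem~\ref{thm:main}. The first is a form of dependent random choice \cite{fs}. It takes the place of the Regularity Lemma, whose bounds are too weak for large cliques.

\begin{lemma}\label{lem:drc}
Let $0<d\le1/2$, $t\ge5$, $1\le\ell\le t$ and $\zeta:=(d/2)^{2t}e^{-4t}$. In an $n$-vertex graph, let $W$ be a set of at least $dn/16$ vertices, each of degree at least $dn/2$. Then there is $X\subseteq W$ with $|X|\ge(d/2)^{2t}n$ such that at most $e^{-4t^2}|X|^\ell$ of the $\ell$-subsets of $X$ have fewer than $\zeta n$ common neighbours.
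\end{lemma}

The second is a consequence of a container theorem from \cite{cs}. Given a family $\mc F$ of $s$-subsets of $[n]$, call a copy of $K_s$ \emph{allowed} if its vertex set is not in $\mc F$.

\begin{lemma}\label{lem:cont}
Let $s\ge3$, $\Gamma\ge1$ and $q:=n^{-2/(s+1)}$ satisfy $2s^4\Gamma q\le1$, and let $\mc F$ be a family of $s$-subsets of $[n]$. There is a family $\mc S$ of graphs on $[n]$, each with at most $s^4\Gamma qn^2$ edges, and a graph $f(S)$ for each $S\in\mc S$, such that
\begin{enumerate}[(i)]
\item each $f(S)$ contains at most $n^s/\Gamma$ allowed copies of $K_s$, and
\item every graph $J$ with no allowed $K_s$ satisfies $S\subseteq J\subseteq f(S)$ for some $S\in\mc S$.
\end{enumerate}
\end{lemma}

\subsection{Properties of random graphs}
We use the following standard inequalities; see \cite[Chapter 2]{jlr}.
\begin{itemize}
\item \emph{Chernoff:} a binomial variable $Z$ satisfies $\Prob(Z\ge2\E Z)\le e^{-\E Z/3}$ and $\Prob(Z\le\frac34\E Z)\le e^{-\E Z/32}$.
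\item \emph{Harris:} an increasing event and a decreasing event are non-positively correlated.
\item \emph{Janson:} let $Z$ count the members of a family of graphs that lie in $G(n,p)$. Let $\bar\Delta$ be the expected number of ordered pairs of such members, possibly equal, that share an edge. Then $\Prob(Z\le\E Z/2)\le\exp(-(\E Z)^2/(8\bar\Delta))$.
\end{itemize}
We also need a weighted form of the deletion lemma of R\"odl and Ruci\'nski \cite{rr2}.

\begin{lemma}\label{lem:del}
Let $\bG=G^{(u)}(n,p)$ and $Y(G)=\sum_Ay_A\one[A\subseteq G]$, where $A$ ranges over sets of at most $\ell$ edges and $y_A\ge0$. For every $j\in\mathbb N$, with probability at least $1-2^{-j}$ one can delete at most $j\ell$ edges from $\bG$ so that the value of $Y$ is at most $2\E Y(\bG)$.
\end{lemma}

\section{Proofs}\label{sec:proofs}

\epi{By a small sample we may judge of the whole piece.}{Miguel de Cervantes, \emph{Don Quixote} (1605)}

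\subsection{Proof of Theorem~\ref{thm:main}}
We start with an outline. We guess a colouring $\psi$ of the \emph{complete} $u$-graph, and try to move its monochromatic copies of $H$ into the coloured random $u$-graph. If this fails, we find a large set on which $\psi$ overestimates some colour, and we correct the guess. The guess cannot need too many corrections.

To make this work, each attempt may look at only a small proportion $\theta$ of the coloured edges. Sampling edges would retain a proportion $\theta^{e(H)}$ of the copies of $H$. Instead we look at all edges meeting a sample of $\theta n$ vertices, which retains a proportion $\theta^{v(H)}$. Thus we pay a power of $R$ in $n$ rather than in $p$.

Several ingredients have precedents. Replacing one edge at a time comes from Conlon and Gowers \cite{cg}, and one-sided inductions of this kind appear in Schacht's work \cite{sch}. Correcting a guess is the boosting proof of the dense model theorem \cite{ttv}. Controlling degrees by a quadratic form and averaging is due to Balogh and Samotij \cite{bs}. Well-spread copies are built vertex by vertex in the work of Arag\~ao, Campos, Dahia, Filipe and Marciano \cite{acdfm} on induced Ramsey numbers.

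\subsubsection{Parameters}
Write $\bG:=G^{(u)}(n,p)$, $k:=v(H)\le R$, $m:=m_u(H)$ and $N:=\binom nu$. As two edges of $H$ intersect, $m\ge1/(u-1)$. Every $H'\subseteq H$ with an edge satisfies
\begin{equation}\label{eq:m}
e(H')\le1+m(v(H')-u)\le m\,v(H').
\end{equation}
So we may label $V(H)=[k]$ in such a way that each $i$ is the least vertex of at most $D:=\lfloor um\rfloor$ edges.

Suppose $H'$ attains $m$. A random $r$-colouring of the complete $u$-graph on $R$ vertices always has a monochromatic $H'$, so $R^{v(H')}r^{1-e(H')}\ge1$. This gives $r^m\le R^{u+1}$. Hence $r\le R^{u^2}$ and $(8r)^{2D}\le r^{8um}\le R^{8u(u+1)}$, so
\[K:=R^{10u(u+1)}\ge100\max\{(8r)^{2D},\,rR^{3u}\}.\]
Our hypothesis is $n\ge K^{50}p^{-m}$. Set
\[\eps:=K^{-1},\quad\xi:=K^{-8},\quad\theta:=K^{-34},\quad\lambda:=K^{46},\quad b:=K^{-33}pN,\quad\beta:=K^{-31}pN.\]
Since $pn^{u-1}\ge K^{50(u-1)}$ and $N\ge(n/u)^u\ge n^u/K$, we have
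\begin{equation}\label{eq:pN}
pN\ge\lambda^{u-1}n\ge\lambda^u.
\end{equation}
The bound on $pn^{u-1}$ also gives the last inequality in the statement of the theorem.

\subsubsection{Families}
For each $u$-graph $G$ on $[n]$ that is not $(H,r)$-Ramsey, fix an $r$-colouring with no monochromatic $H$. A \emph{family} is a pair $(\Omega,T)$, where $\Omega$ is a set of such $u$-graphs, each having at most $2pN$ edges and containing the edge set $T$. It has \emph{level $\ell$} if
\[|T|\le\ell b\qquad\text{and}\qquad\Prob(\bG\cup T\in\Omega)\ge e^{-\ell\beta}.\]
In particular, $\Omega$ is then non-empty. We will show that there is no family of level $1$. By the Chernoff bound, $\bG$ then fails to be Ramsey with probability at most $e^{-\beta}+e^{-pN/3}\le\exp(-K^{-50}pn^u)$, as required.

We pass to subfamilies using two kinds of \emph{step}.

\begin{lemma}\label{lem:steps}
Let $(\Omega,T)$ have level $\ell\le K^{19}$.
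\begin{enumerate}[(i)]
\item \emph{(Discarding.)} If $\Prob(\bG\cup T\in\mc B)\le\exp(-K^{-11}pN/2)$, then $(\Omega\setminus\mc B,T)$ has level $\ell+1$.
\item \emph{(Refining.)} Assign to each $G\in\Omega$ a set $F_G\subseteq G$ of at most $b$ edges, and a label from a set of size at most $4^n$. Then there are $F$ and $\Omega'\subseteq\Omega$ such that $(\Omega',T\cup F)$ has level $\ell+1$, and all $G\in\Omega'$ have $F_G=F$ and the same label.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\ell\beta\le K^{-12}pN$, so we discard at most half of the probability.

For (ii), let $\Omega_{F,z}$ consist of those $G$ with $F_G=F$ and label $z$. Each of them contains $F$, so
\[\Prob(\bG\cup T\in\Omega_{F,z})=p^{|F\setminus T|}\,\Prob(\bG\cup T\cup F\in\Omega_{F,z}).\]
With $x:=K^{-33}$, and using $|T|\le pN$, we have
\[\sum_{|F|\le b}p^{|F\setminus T|}\le x^{-b}(1+x)^{|T|}(1+xp)^N\le(e^2K^{33})^b\le e^{Kb}.\]
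By \eqref{eq:pN}, $4^ne^{Kb}\le e^\beta$. So some $\Omega_{F,z}$ is as required.
\end{proof}

All levels below will be at most $K^{19}$. Let $\psi$ be an $r$-colouring of $\binom{[n]}u$. A set $B\subseteq\psi^{-1}(c)$ is \emph{$c$-sparse} for a family if $|B|\ge\xi N$ and every $G$ in the family has at most $p|B|/(2r)$ edges of colour $c$ in $B$.

\begin{prop}\label{prop:sparse}
Given any $\psi$ and any family of level at most $K^{18}$, in at most $K^9$ steps we can reach a subfamily that has a $c$-sparse set for some colour $c$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Proposition~\ref{prop:sparse}]
Suppose there is a family of level $1$. We carry out $K^9$ rounds. In round $j$, let $\psi_j(f)\in[r]$ be congruent modulo $r$ to the number of the sets $B_1,\dots,B_{j-1}$ that contain $f$. Use Proposition~\ref{prop:sparse} to pass to a subfamily with a $c_j$-sparse set $B_j\subseteq\psi_j^{-1}(c_j)$. Then discard all $G$ with $|G\cap B_j|<\frac34p|B_j|$, which the Chernoff bound allows. Each round begins at level at most $1+(K^9-1)(K^9+1)=K^{18}$.

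Take $G$ in the final family, and let $a(f)$ be the number of $j$ with $f\in B_j$. As $j$ runs over these indices, $c_j$ cycles through the colours. So $c_j$ is the colour of $f\in G$ at least $a(f)/r-1$ times. Hence
\[\frac p{2r}\sum_j|B_j|\ge\sum_{f\in G}\Big(\frac{a(f)}r-1\Big)\ge\frac{3p}{4r}\sum_j|B_j|-2pN.\]
This gives $\sum_j|B_j|\le8rN$. But $\sum_j|B_j|\ge K^9\xi N=KN$, a contradiction.
\end{proof}

It remains to prove Proposition~\ref{prop:sparse}. We describe a procedure which stops as soon as it finds a sparse set, and show that it cannot run to completion.

\subsubsection{Measuring spread}
An \emph{embedding} is an injection $x\colon[k]\to[n]$. A \emph{measure} is a non-negative function $\mu$ on embeddings, and $|\mu|$ is its total mass. For $i\in[k+1]$, let $V_i(x):=\{x(i),\dots,x(k)\}$, and let $E_i(x)$ be the set of images of the edges of $H$ inside $\{i,\dots,k\}$. For $i\le k$, let $S_i(x):=E_i(x)\setminus E_{i+1}(x)$ be the star at $x(i)$.

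For embeddings $x$ and $y$, write
\[v_i:=|V_i(x)\cap V_i(y)|,\qquad e_i:=|E_i(x)\cap E_i(y)|,\qquad s_i:=|S_i(x)\cap S_i(y)|,\]
and define
\[\kappa_i(x,y):=\lambda^{v_i}p^{-e_i}\big(1+e_i\,pN\lambda^{-u}\big),\qquad Q_i(\mu,\nu):=\sum_{x,y}\mu(x)\nu(y)\kappa_i(x,y).\]
We abbreviate $Q_i(\mu,\mu)$ to $Q_i(\mu)$. As functions of a pair of sets, both $|A\cap A'|$ and $z^{|A\cap A'|}=\sum_{W\subseteq A\cap A'}(z-1)^{|W|}$, for $z\ge1$, are positive semidefinite. Pointwise products preserve this property, so $Q_i$ is positive semidefinite.

We have $e_i\ge e_{i+1}+s_i$ and $v_i\ge v_{i+1}+\one[x(i)=y(i)]$. Therefore
\begin{equation}\label{eq:k1}
\kappa_i\ge p^{-s_i}\lambda^{\one[x(i)=y(i)]}\kappa_{i+1}\qquad\text{and}\qquad\kappa_{i+1}\ge1.
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:k2}
\kappa_i\ge N\lambda^{v_i-u}p^{1-e_i}\ge N\qquad\text{whenever }e_i\ge1.
\end{equation}

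\begin{claim}\label{clm:start}
There are a colour $c$ and a probability measure $\pi_1$ with $Q_1(\pi_1)\le K$, supported on embeddings that map every edge of $H$ into $\psi^{-1}(c)$.
\end{claim}

\begin{proof}
Choose a uniformly random $R$-subset of $[n]$, and in it a copy of $H$ that is monochromatic under $\psi$. Some colour $c$ occurs with probability at least $1/r$. Let $\pi_1$ be the distribution of the copy given this event.

For fixed $x$ and for $y\sim\pi_1$, we have $\Prob(v_1=j)\le r(kR/n)^j$. Recall that $kR\lambda p^{-m}/n\le1/2$. The pairs with $e_1=0$ therefore contribute at most $r\sum_{j\ge0}(kR\lambda/n)^j\le2r$ to $Q_1(\pi_1)$. By \eqref{eq:m} and \eqref{eq:pN}, the other pairs contribute at most
\[2k^upN\lambda^{-u}\cdot r\sum_{j\ge u}\Big(\frac{kR\lambda}n\Big)^jp^{-1-m(j-u)}\le4rk^u(kR)^u.\]
The total is less than $K$.
\end{proof}

Let $M_i:=K(1+3\eps)^{2(i-1)}$, so that $K\le M_i\le2K$ for $i\le k+1$. The procedure has $k$ stages. At the start of stage $i$ we have a family $(\Omega,T)$ and a probability measure $\pi_i$, supported within the support of $\pi_1$, such that
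\begin{enumerate}[(A)]
\item $Q_i(\pi_i)\le M_i$, and
\item for every $x$ in the support of $\pi_i$ and every $G\in\Omega$, all members of $S_1(x)\cup\dots\cup S_{i-1}(x)$ are edges of $G$ of colour $c$.
\end{enumerate}
Condition (B) is impossible for $i=k+1$, since no $G\in\Omega$ has a monochromatic $H$. It therefore suffices to show that, in at most $1+K^7(D+1)$ steps, stage $i$ either finds a $c$-sparse set or produces $\pi_{i+1}$. Indeed, $k(1+K^7(D+1))\le K^9$.

From now on $i$ is fixed and $\pi:=\pi_i$. We write $\Omega$ for the current family, which shrinks with each step.

\subsubsection{Deleting edges}
For a $u$-graph $G$, define
\[w_G(x,y):=\prod_{f\in S_i(x)\cup S_i(y)}\Big(1+\frac{\one[f\in G]}p\Big),\qquad Y(G):=\sum_{x,y}\pi(x)\pi(y)\kappa_i(x,y)w_G(x,y).\]
Then $\E Y(\bG)\le4^D\cdot2K$. Apply Lemma~\ref{lem:del} with $\ell=2D$ and $j=\lceil K^{-11}pN\rceil$, and delete $T$ as well. After one discarding step, every $G\in\Omega$ has a subgraph $G^-$ with
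\begin{equation}\label{eq:host}
|G\setminus G^-|\le|T|+2Dj\le\frac{\xi pN}{4r}\qquad\text{and}\qquad(4r)^{2D}Y(G^-)\le4K(8r)^{2D}\le K^3.
\end{equation}
We fix these subgraphs for the rest of the stage. For $G\in\Omega$, let $G^*$ be the set of edges of $G^-$ that have colour $c$, and put
\[g(f):=\frac{4r}p\one[f\in G^*].\]
Let $h_1,\dots,h_{D_i}$ be the edges of $H$ with least vertex $i$, and let $\Pi_j(x):=\prod_{l\le j}g(x(h_l))$ and $\Pi:=\Pi_{D_i}$. These functions depend on $G$.

Below, $U$ is always a random subset of $[n]$ that contains each vertex independently with probability $\theta$, and $F$ is the set of edges of $G^*$ that meet $U$. Since $\E|F|\le2u\theta pN\le b/4$,
\begin{equation}\label{eq:F}
\Prob(|F|>b)\le1/4.
\end{equation}

\subsubsection{Finding stars}
We first show that the stars $S_i(x)$ appear in colour $c$ about as often as they should.

\begin{claim}\label{clm:star}
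Let $\mu\le\pi$ be a measure. In at most $D$ steps we either find a $c$-sparse set, or reach a family in which every $G$ satisfies $\sum_x\mu(x)\Pi(x)\ge|\mu|-\eps/4$.
\end{claim}

\begin{proof}
Let $\delta_j(\mu,G):=\sum_x\mu(x)(1-\Pi_j(x))$, so that $\delta_0=0$. Given $j\ge1$ and $\mu\le\pi$, we show that one refining step yields either a $c$-sparse set, or a measure $\mu'\le\pi$ such that
\begin{equation}\label{eq:delta}
\delta_j(\mu,G)\le\delta_{j-1}(\mu',G)+K^{-3}\qquad\text{for all }G\in\Omega.
\end{equation}
Applying this for $j=D_i,\dots,1$ proves the claim, as $DK^{-3}\le\eps/4$.

Fix $G\in\Omega$. For a $u$-set $f$, with all sums taken over those $x$ with $x(h_j)=f$, define
\[a(f):=\sum\mu(x),\qquad\phi(f):=\sum\mu(x)\Pi_{j-1}(x),\qquad\tilde\phi(f):=\sum\mu(x)\Pi_{j-1}(x)\frac{\one[V_i(x)\setminus f\subseteq U]}{\theta^{|V_i(x)\setminus f|}}.\]
Then $\E\tilde\phi(f)=\phi(f)$. For $l<j$ the edge $x(h_l)$ meets $V_i(x)\setminus f$. Hence \emph{$\tilde\phi$ depends on $G$ only through $U$ and $F$}. Also, by \eqref{eq:k2} and (A),
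\begin{equation}\label{eq:a}
\sum_fa(f)^2\le Q_i(\pi)/N\le2K/N.
\end{equation}

We next bound the variance of $\tilde\phi$. Suppose $x(h_j)=y(h_j)=f$. The covariance of the two factors involving $U$ is $\theta^{u-v_i}-1$. This is zero if $v_i=u$, and otherwise it is at most $\lambda^{v_i-u}/(\theta\lambda)$. The products $\Pi_{j-1}(x)$ and $\Pi_{j-1}(y)$ have at most $e_i-1$ edges in common, and neither involves $f$. So
\[(1+g(f))\,\Pi_{j-1}(x)\Pi_{j-1}(y)\le(4r)^{2D}p^{1-e_i}w_{G^-}(x,y).\]
Using \eqref{eq:k2}, \eqref{eq:host} and $\theta\lambda=K^{12}$, we obtain
\[\E\sum_f(1+g(f))\big(\phi(f)-\tilde\phi(f)\big)^2\le\frac{(4r)^{2D}Y(G^-)}{\theta\lambda N}\le\frac{K^{-9}}N.\]
Note that $\sum_f(1+g(f))\le(1+8r)N\le KN$. By \eqref{eq:F} and the inequalities of Markov and Cauchy--Schwarz, we can choose $U$ so that $|F|\le b$ and
\begin{equation}\label{eq:err}
\sum_f(1+g(f))\,|\phi(f)-\tilde\phi(f)|\le2K^{-4}.
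\end{equation}

Let $\rho:=\min\{a,\tilde\phi\}$, and consider its level sets $B_z:=\{f:\rho(f)>z\}$ for $z\ge0$. They lie in the support of $a$, and hence in $\psi^{-1}(c)$. Call $B_z$ \emph{deficient} if $|B_z|\ge\xi N$ and $\sum_{f\in B_z}g(f)<|B_z|$. Label $G$ by $U$ together with the size of a deficient level set, or $0$ if there is none. There are at most $2^n(N+1)\le4^n$ labels.

Now refine, so that $F$ and the label are the same for all $G\in\Omega$. Then so are $\tilde\phi$ and $\rho$. If the label records a positive size, then one level set $B$ is deficient for every $G\in\Omega$. By \eqref{eq:host}, each $G$ has at most $p|B|/(4r)+\xi pN/(4r)\le p|B|/(2r)$ edges of colour $c$ in $B$. So $B$ is $c$-sparse.

Otherwise, let $B$ be the largest level set with $|B|<\xi N$. Larger level sets are not deficient, so \eqref{eq:a} gives
\begin{equation}\label{eq:layer}
\sum_f\rho(f)(1-g(f))=\int_0^\infty\sum_{f\in B_z}(1-g(f))\,dz\le\sum_{f\in B}a(f)\le\sqrt{2K\xi}.
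\end{equation}
Let $P:=\{f:\tilde\phi(f)<a(f)\}$ and $\mu'(x):=\mu(x)\one[x(h_j)\in P]$. This measure does not depend on $G$, and $\delta_{j-1}(\mu',G)=\sum_{f\in P}(a-\phi)$. Hence
\begin{align*}
\delta_j(\mu,G)=\sum_f(a-\phi g)&=\sum_{f\in P}(a-\tilde\phi)+\sum_f\rho(1-g)+\sum_f(\rho-\phi)g\\
&\le\delta_{j-1}(\mu',G)+\sum_f\rho(1-g)+\sum_f(1+g)|\phi-\tilde\phi|.
\end{align*}
By \eqref{eq:err} and \eqref{eq:layer}, the last two sums total at most $K^{-3}$. This proves \eqref{eq:delta}.
\end{proof}

\subsubsection{Restoring the spread}
Restricting $\pi$ to embeddings whose star has colour $c$ may increase the quadratic form by a power of $K$. We cannot afford this in each of $k$ stages. We therefore average many such restrictions, each chosen to have small inner product with its predecessors.

\begin{claim}\label{clm:new}
Let $\sigma$ be a measure. In at most $D+1$ steps we find either a $c$-sparse set, or a probability measure $\nu$ supported within the support of $\pi$ such that
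\begin{enumerate}[(i)]
\item $S_i(x)\subseteq G^*$ for every $x$ in the support of $\nu$ and every $G\in\Omega$,
\item $Q_{i+1}(\nu)\le K^6$, and
\item $Q_{i+1}(\sigma,\nu)\le(1+\eps)Q_{i+1}(\sigma,\pi)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\mu$ be the restriction of $\pi$ to those $x$ with $\sum_y\sigma(y)\kappa_{i+1}(x,y)\le(1+\eps)Q_{i+1}(\sigma,\pi)$. By Markov's inequality, $|\mu|\ge\eps/2$. After applying Claim~\ref{clm:star}, we may assume that $\sum_x\mu(x)\Pi(x)\ge\eps/4$ for every $G\in\Omega$.

Fix $G$, and define
\[\nu'(x):=\mu(x)\Pi(x)\one[x(i)\in U]/\theta.\]
Every edge of $S_i(x)$ contains $x(i)$, so $\nu'$ depends on $G$ only through $U$ and $F$. We have $\E|\nu'|\ge\eps/4$ and $\Pi(x)\Pi(y)\le(4r)^{2D}p^{-s_i}w_{G^-}(x,y)$. Hence \eqref{eq:k1} and \eqref{eq:host} give
\begin{align*}
\operatorname{Var}|\nu'|&\le\theta^{-1}\sum_{x(i)=y(i)}\pi(x)\pi(y)\Pi(x)\Pi(y)\le\frac{K^3}{\theta\lambda}=K^{-9},\\
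\E Q_{i+1}(\nu')&\le\sum_{x,y}\pi(x)\pi(y)\Pi(x)\Pi(y)\,\theta^{-\one[x(i)=y(i)]}\kappa_{i+1}(x,y)\le K^3.
\end{align*}
By \eqref{eq:F} and the inequalities of Chebyshev and Markov, some $U$ has $|F|\le b$, $|\nu'|\ge\eps/8$ and $Q_{i+1}(\nu')\le4K^3$. Refine so that $U$ and $F$ are the same for all $G\in\Omega$, and let $\nu:=\nu'/|\nu'|$. Then (i) holds by construction, and (ii) holds as $256K^5\le K^6$. Part (iii) follows from the choice of $\mu$.
\end{proof}

Let $J:=K^7$ and $\sigma_0:=0$. For $j=1,\dots,J$, apply Claim~\ref{clm:new} to $\sigma_{j-1}$ to obtain $\nu_j$, and set $\sigma_j:=\sigma_{j-1}+\nu_j$. Suppose that no sparse set is found, and put $y_j:=(Q_{i+1}(\sigma_j)/M_i)^{1/2}$. By \eqref{eq:k1}, $Q_{i+1}(\pi)\le M_i$. The Cauchy--Schwarz inequality for $Q_{i+1}$ therefore gives
\[y_j^2\le y_{j-1}^2+2(1+\eps)y_{j-1}+K^5.\]
For $z\ge K^6$ we have $z^2+2(1+\eps)z+K^5\le(z+1+2\eps)^2$. By induction, $y_j\le(1+2\eps)j+K^6$, and so $y_J\le(1+3\eps)J$.

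Thus $\pi_{i+1}:=\sigma_J/J$ satisfies (A), and it satisfies (B) by Claim~\ref{clm:new}(i). The stage used at most $1+J(D+1)$ steps. This completes the proofs of Proposition~\ref{prop:sparse} and Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:asym}}
Throughout this subsection, $\alpha:=\alpha(t,s)$.

\subsubsection{Lower bound}
We grow a subgraph step by step, as in \cite{msss,ns,ksw}, but we must keep the count uniform in $s$ and $t$. Let $p\le cn^{-\alpha}$, where $c$ is a small absolute constant.

If $t<20$, we apply Theorem~\ref{thm:kk}. If $t>\frac14\sqrt{\log n}$, the expected number of copies of $K_t$ is at most $c^{\binom t2}n^2=o(1)$, and we colour every edge red. So assume $20\le t\le\frac14\sqrt{\log n}$, and set $L:=(\log n)^3$. Then
\begin{equation}\label{eq:L}
L^t=n^{o(1)}\qquad\text{and}\qquad8^tL^4n^{-1/(2t)}=o(1).
\end{equation}

\begin{claim}\label{clm:small}
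W.h.p.\ no subgraph of $G(n,p)$ on at most $L$ vertices is $(K_t,K_s)$-Ramsey.
\end{claim}

\begin{proof}
The expected number of sets of $x\le L$ vertices spanning at least $3tx/4$ edges is at most $\big(n(L^2p)^{3t/4}\big)^x\le n^{-x/3}$. So w.h.p.\ every subgraph on at most $L$ vertices has chromatic number at most $3t/2+1\le2(t-1)$. Split its vertices into two $(t-1)$-colourable parts. Colour the edges inside the parts red and the others blue.
\end{proof}

Call a copy of $K_s$ in $G=G(n,p)$ a \emph{core} if each of its edges lies in a $K_t$, a \emph{petal}, that meets it in no other vertex. Suppose $G$ is $(K_t,K_s)$-Ramsey. Take a minimal system of copies of $K_t$ and $K_s$ such that every colouring makes one of the former red or one of the latter blue. By minimality, the system is connected under sharing an edge.

Moreover, each $K_s$ in the system is a core. Indeed, there is a colouring in which it is the only offending member. Turning one of its edges red must create a red $K_t$, and this is a petal on that edge.

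A \emph{flower on an edge $e$} is a $K_s$ containing $e$, together with a petal on each of its other edges, where the petals are disjoint outside the $K_s$. Starting from any edge of $G$, we grow a subgraph $F$ with vertex set $S$, listing its edges in the order they are added. At each time we make the first of the following moves that is available, and we stop if none is.
\begin{enumerate}
\item Add an edge of $G[S]$ that is not in $F$.
\item Add a $K_t$ or a flower on an edge $e\in F$, meeting $S$ only in $e$. Take $e$ as early in the list as possible.
\item Add a $K_t$ with between $3$ and $t-1$ vertices in $S$.
\item Add a core with between $2$ and $s-1$ vertices in $S$, together with one petal on each of its edges that is not inside $S$.
\end{enumerate}
If the process stops, then $S$ contains every $K_t$ and every core with two vertices in $S$. If it started in the minimal system, then $G[S]$ is Ramsey. Each move adds at most $t^3$ vertices. So by Claim~\ref{clm:small}, it suffices to show that w.h.p.\ the process never makes $L_0:=\lceil3\log_2n\rceil$ moves. Up to that time we have $|S|\le L$.

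An edge that admits no move (2) never admits one later. So the positions in the list of the edges used in successive moves (2) are non-decreasing, and their increments sum to at most $e(F)$. Give a move that adds $v$ vertices and $e$ edges the \emph{weight} $n^v(2p)^e$, multiplied by $2^{-i}$ if it is a move (2) with increment $i$. Here a move is specified up to the names of its new vertices. If the possible moves at any time have total weight at most $1/2$, then the expected number of sequences of $L_0$ moves is at most $n^22^{-L_0}=o(1)$. We now verify this bound on the weight.

Moves (1) have total weight at most $2L^2p=o(1)$. Adding a $K_t$ with $j$ vertices in $S$ has
\begin{equation}\label{eq:addclique}
v-\alpha e\le(t-j)\Big(1-\frac{t+j-1}{t+1}\Big)=-\frac{(t-j)(j-2)}{t+1}.
\end{equation}
A flower has $v-\alpha e=s-2-\frac2{s+1}\big(\binom s2-1\big)=0$. So moves (2) have total weight at most $2\cdot2c\sum_{i\ge0}2^{-i}=8c$, and moves (3) have total weight at most $tL^tn^{-1/2}=o(1)$.

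Now consider a move (4), whose core has $j$ vertices in $S$. Let $I:=\binom s2-\binom j2$ be the number of petals added. Each petal has at most one vertex in $S$, as the earlier moves are unavailable. Let $P$ and $P'$ be the sets of petal vertices outside the core that lie outside and inside $S$, respectively. For $w\in P\cup P'$, suppose $w$ lies in $a_w$ petals, whose core edges span $b_w$ vertices. Thus $a_w\le\binom{b_w}2$, $2\le b_w\le s$ and $\sum_wa_w=(t-2)I$. Define the \emph{defect} of the move to be
\[\Delta:=(j-2)+\sum_{w\in P}(b_w-2)+\sum_{w\in P'}b_w.\]
We have $\Delta\ge1$, since otherwise we would be adding a flower.

The move adds $v=s-j+|P|$ vertices. Counting separately the new edges with two, one and no ends in the core gives
\[e\ge I+\sum_{w\in P\cup P'}b_w+\frac{t-3}2|P|.\]
Put $\gamma:=\alpha(t+1)/2-1\ge0$. By \eqref{eq:alpha}, $(t-2)\gamma=2/(s+1)-\alpha$. Substituting for $\alpha I$ accordingly,
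\[v-\alpha e\le-\frac{(s-j)(j-2)}{s+1}+\sum_{w\in P}\big(\gamma(a_w-1)-\alpha(b_w-2)\big)+\sum_{w\in P'}(\gamma a_w-\alpha b_w).\]
We have $a_w-1\le(b_w-2)(s+1)/2$ and $a_w\le b_w(s+1)/2$. Moreover, $\gamma(s+1)/2\le1/(t-2)\le\alpha-1/(2t)$. Hence $v-\alpha e\le-\Delta/(2t)$.

Finally, we count the moves of defect $\Delta$. Call $w$ \emph{exceptional} if $w\in P'$ or $b_w\ge3$. There are at most $\Delta$ exceptional vertices, and their values $b_w$ sum to at most $3\Delta$. The move is determined by the following data:
\begin{itemize}
\item the core vertices in $S$, for which there are at most $L^{3\Delta}$ choices;
\item the sequence of values $b_w$ of the exceptional vertices, with at most $2^{3\Delta}$ choices;
\item for each exceptional $w$, whether it is in $S$ and if so which vertex it is, with at most $2L$ choices;
\item for each exceptional $w$, the petals that contain it, with at most $(t2^{t/2})^{b_w}$ choices.
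\end{itemize}
This gives at most $(8^tL^4)^\Delta$ moves. By \eqref{eq:L}, moves (4) have total weight at most $\sum_{\Delta\ge1}(8^tL^4n^{-1/(2t)})^\Delta=o(1)$. The lower bound follows.\qed

\subsubsection{Upper bound}
When $n^{-\alpha}$ is within a constant factor of $n^{-2/(t+1)}$, Corollary~\ref{cor:cliques} applies. Otherwise the copies of $K_t$ are mostly edge-disjoint, and there is enough room to run the container argument of Gugelmann, Nenadov, Person, \v Skori\'c, Steger and Thomas \cite{gnpsst}. As in \cite{dt}, we prove a version that holds in all large subsets and tolerates forbidden copies.

\begin{prop}\label{prop:robust}
For every $a\ge1$, the following holds for all sufficiently large constants $C$. Let $t\ge s\ge3$ be functions of $n$ such that
\begin{equation}\label{eq:regime}
p:=Cn^{-\alpha(t,s)}\le C^{-1}n^{-2/(t+1)},
\end{equation}
and let $\mc F$ be a family of $s$-subsets of $[n]$. Then w.h.p., for every $X\subseteq[n]$ with $|X|\ge e^{-at}n$ that contains at most $e^{-4t^2}|X|^s$ members of $\mc F$, every colouring of $G(n,p)[X]$ has a red $K_t$ or an allowed blue $K_s$.
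\end{prop}

\begin{proof}
By \eqref{eq:regime} we have $s<t$, and so $t\ge4$ and $t^{-4}\le\alpha-2/(t+1)\le1/(t(t-1))$. Using \eqref{eq:regime} again,
\begin{equation}\label{eq:nbig}
n\ge C^{t^2}.
\end{equation}
Set $q:=n^{-2/(s+1)}$, $\Gamma:=e^{(a+4)t^2}$, $\eta:=e^{-(a+2)t^2}$ and $\mu:=n^tp^{\binom t2}=C^{\binom t2}qn^2$.

Call a $K_t$ in $G(n,p)$ \emph{isolated} if it shares no edge with another. Let $\tau:=pn^{2/(t+1)}\le1/C$. By the calculation in \eqref{eq:addclique},
\[\Lambda:=\sum_{j=2}^{t-1}\binom tjn^{t-j}p^{\binom t2-\binom j2}\le2^t\big(\tau^{t^2/4}+n^{-1/5}\big)\le\eta\big(\tau^{t^2/8}+n^{-1/10}\big).\]
If $t\le\log\log n$ then $\tau=o(1)$, and otherwise $\tau^{t^2/8}=o(1)$. So $\Lambda=o(\eta)$. The expected number of non-isolated copies of $K_t$ is at most $\Lambda\mu$. Hence w.h.p.\ there are fewer than $\eta\mu/2$ of them.

Since $C^{\binom t2}q=p\tau^{\binom t2-1}\le1$, Lemma~\ref{lem:cont} applies. Fix $S\in\mc S$ and a set $X$ as in the statement. At most $n^s/\Gamma+e^{-4t^2}|X|^s\le2e^{-4t^2}|X|^s$ copies of $K_s$ lie in $f(S)[X]$. A random $4^t$-subset of $X$ therefore contains one with probability at most $1/2$. When it contains none, Ramsey's theorem gives a $t$-set spanning no edge of $f(S)$. So $X$ has at least $\frac12(|X|/4^t)^t\ge\eta n^t$ such $t$-sets. Let $Z_{X,S}$ be the number of these that are cliques in $G(n,p)$. Janson's inequality, with $\bar\Delta\le(1+\Lambda)\E Z_{X,S}$, gives
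\[\Prob(Z_{X,S}\le\eta\mu/2)\le e^{-\eta\mu/16}.\]

Suppose some $X$ has a colouring with no red $K_t$ and no allowed blue $K_s$. Form $J$ by taking one blue edge from each isolated $K_t$ in $X$, and choose $S\in\mc S$ with $S\subseteq J\subseteq f(S)$. Every clique counted by $Z_{X,S}$ is non-isolated, so we may assume $Z_{X,S}\le\eta\mu/2$. Furthermore, the edges of $S$ lie in pairwise edge-disjoint copies of $K_t$. For fixed $S$, this last event is increasing and has probability at most $(\mu/n^2)^{|S|}$.

Let $b:=t^4\Gamma qn^2$. For large $C$, the ratio $\mu/b=C^{\binom t2}/(t^4\Gamma)$ is at least $2^{14}\eta^{-2}$. By Harris's inequality, the probability that such $X$ and $S$ exist is at most
\[2^ne^{-\eta\mu/16}\sum_{i\le b}\frac{\mu^i}{i!}\le2^ne^{-\eta\mu/16}\Big(\frac{e\mu}b\Big)^b\le2^n\exp\big(2\sqrt{b\mu}-\eta\mu/16\big)\le2^ne^{-\eta\mu/32}.\]
This is $o(1)$, since $\eta\mu\ge n^{3/2}$.
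\end{proof}

Let $C_0:=2^{12000}$ be the constant of Corollary~\ref{cor:cliques} for two colours, and let $C_1$ be large enough for Proposition~\ref{prop:robust} with $a=1$. Suppose $p\ge C_0C_1^2n^{-\alpha}$. If \eqref{eq:regime} holds with $C=C_1$, we use monotonicity and the proposition with $X=[n]$ and $\mc F=\emptyset$. Otherwise $p\ge C_0n^{-2/(t+1)}$, and w.h.p.\ $G(n,p)$ is even $(K_t,2)$-Ramsey. This completes the proof of Theorem~\ref{thm:asym}.\qed

\subsection{Proof of Theorem~\ref{thm:pert}}
Let $\ell:=\lceil s/2\rceil\ge3$ and $\alpha:=\alpha(t,\ell)$. We follow the plan of \cite{dt}, building the blue clique in two halves.

\begin{proof}[Proof of Theorem~\ref{thm:pert}(i)]
By Theorem~\ref{thm:asym}, w.h.p.\ $G(n,p)$ has a colouring with no red $K_t$ and no blue $K_\ell$. Use it inside the two classes of $G_n$, and make all edges between the classes blue. There is no red $K_t$, and each blue clique has at most $2(\ell-1)<s$ vertices.
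\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pert}(ii)]
Let $\zeta$ be as in Lemma~\ref{lem:drc}, and set $\xi:=\zeta/(2t)$ and $\mu:=d^2\xi/32$. Choose $a=a(d)\ge1$ such that $\mu\ge e^{-at}$ for all $t\ge5$. Let $C_1\ge C_0e^{2a}$ be large enough for Proposition~\ref{prop:robust}, and put $C:=C_0C_1^2$.

If $C_1n^{-\alpha}>C_1^{-1}n^{-2/(t+1)}$, then $G(n,p)$ alone is Ramsey w.h.p., by Corollary~\ref{cor:cliques}. Otherwise we may take $p=C_1n^{-\alpha}$, and \eqref{eq:nbig} gives $t\le\sqrt{\log n}$. Let $\mc F$ consist of the $\ell$-sets with fewer than $\zeta n$ common neighbours in $G_n$. Then w.h.p.\ $G(n,p)$ has the following properties.
\begin{enumerate}[(a)]
\item Every set of at least $\mu n$ vertices induces a $(K_{t-1},2)$-Ramsey graph.
\item The conclusion of Proposition~\ref{prop:robust} holds for the pair $(t,\ell)$, both for the family $\mc F$ and for the empty family.
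\end{enumerate}
To see (a), note that $p\ge C_0(\mu n)^{-2/t}$ by \eqref{eq:alpha}. By Corollary~\ref{cor:cliques}, each set fails with probability at most $\exp(-n^{3/2})$, and we take a union bound.

Suppose $G_n\cup G(n,p)$ is coloured with no red $K_t$ and no blue $K_s$. From now on, degrees and neighbours refer to edges of $G_n$.

\begin{claim}\label{clm:W}
We may assume that some set $W$ of at least $dn/16$ vertices consists of vertices with degree at least $dn/2$ and red degree less than $\xi n$.
\end{claim}

\begin{proof}
For any vertices $x$ and $y$, fewer than $\mu n$ vertices are red neighbours of $x$ and blue neighbours of $y$. Otherwise (a) gives a monochromatic $K_{t-1}$ among them, which extends through $x$ or $y$. Summing over $x$ and $y$, the products of the red and blue degrees of the vertices total at most $\mu n^3$.

At least $dn/4$ vertices have degree at least $dn/2$. At most $4\mu n/(d\xi)=dn/8$ of these have degree at least $\xi n$ in both colours. So at least $dn/16$ of them have degree less than $\xi n$ in one fixed colour. If $s=t$, we may assume by symmetry that this colour is red. If $s<t$, it must be red. Indeed, otherwise some vertex has at least $\mu n$ red neighbours, and (a) yields a red $K_t$ or a blue $K_{t-1}\supseteq K_s$.
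\end{proof}

Apply Lemma~\ref{lem:drc} to $W$ to obtain $X$. By (b), $X$ contains a blue $K_\ell$ with at least $\zeta n$ common neighbours. At most $\ell\xi n\le\zeta n/2$ of these send a red edge to the clique. By (b) again, the remaining common neighbours contain a second blue $K_\ell$. Together the two cliques form a blue $K_{2\ell}\supseteq K_s$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

\epi{We can only see a short distance ahead, but we can see plenty there that needs to be done.}{Alan Turing (1950)}

We have shown that the order of the smallest random $(H,r)$-Ramsey hypergraph of density $p$ is determined, up to a power, by $R(H;r)$ and $m_u(H)$. The exponent $C$ in Theorem~\ref{thm:main} is surely far from optimal, and it is natural to ask whether it can be replaced by $1+o(1)$. As it stands, the theorem does not reach targets of linear size, such as the bounded-degree graphs discussed in \cite{cc}.

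By Theorem~\ref{thm:asym}, the threshold for $(K_t,2)$-Ramseyness is $C_tn^{-2/(t+1)}$, where $C_t=C_t(n)$ lies between two absolute constants. Let $M_t$ be the limiting minimum density of monochromatic copies of $K_t$ in a $2$-coloured complete graph. A first moment heuristic suggests that $C_t=(1+o(1))M_t^{-1/\binom t2}$ when $t\to\infty$ and $t=o(\log n)$. Our proof loses a constant factor for each edge of the clique, so it cannot decide this.

In the perturbed model, we have treated only $s\ge5$ and $d\le1/2$. It would be interesting to cover growing cliques at higher densities, and to find a version of Theorem~\ref{thm:main} for arbitrary asymmetric pairs.

\appendix

\section{Proofs of useful tools}\label{sec:app}

\epi{The little things are infinitely the most important.}{Arthur Conan Doyle, \emph{A Case of Identity} (1891)}

\subsection{Proof of Lemma~\ref{lem:drc}}
Choose $t$ vertices uniformly and independently, and let $X$ be the set of their common neighbours in $W$. Let $Y$ count the $\ell$-subsets of $X$ with fewer than $\zeta n$ common neighbours. Put $x_0:=(d/2)^{2t}n$ and $y_0:=\zeta^tn^\ell$. Then $\E|X|\ge(d/2)^tdn/16\ge2x_0$ and $\E Y\le y_0$. So some outcome has $|X|-x_0Y/y_0\ge x_0$. For this outcome, $|X|\ge x_0$ and
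\[Y\le y_0(|X|/x_0)^\ell=\zeta^t(2/d)^{2t\ell}|X|^\ell\le e^{-4t^2}|X|^\ell.\qed\]

\subsection{Proof of Lemma~\ref{lem:cont}}
We use the following result of Campos and Samotij.

\begin{theorem}[{\cite[Theorem A]{cs}}]
Let $\mc H$ be an $h$-uniform hypergraph on a finite set $V$, and let $0<z\le1/(8h^2)$. There are a family $\mc S$ of subsets of $V$, each of size at most $8h^2z|V|$, and a map $f\colon\mc S\to2^V$ with the following properties. Every independent set $J$ satisfies $S\subseteq J\subseteq f(S)$ for some $S\in\mc S$. For each $S\in\mc S$ there is a family $\mc G$ of sets of size at least $2$, with $\sum_{E\in\mc G}z^{|E|}\le z|V|$, such that every edge of $\mc H$ inside $f(S)$ contains a member of $\mc G$.
\end{theorem}

Apply this with $V=\binom{[n]}2$, $h=\binom s2$ and $z=\Gamma q$, where the edges of $\mc H$ are the allowed copies of $K_s$. Only (i) needs checking. Suppose $E\in\mc G$ lies in a $K_s$ and spans $v$ vertices. Then $1\le|E|-1\le(v-2)(s+1)/2$. So the number of copies of $K_s$ containing $E$ is at most
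\[n^{s-v}\le n^{s-2}q^{|E|-1}\le n^{s-2}z^{|E|-1}/\Gamma.\]
Summing over $E$ gives at most $n^{s-2}|V|/\Gamma\le n^s/\Gamma$ allowed copies in $f(S)$.\qed

\subsection{Proof of Lemma~\ref{lem:del}}
We may assume $\E Y(\bG)>0$. Let $Z$ be the sum of $y_{A_1}\cdots y_{A_j}$ over all sequences of pairwise disjoint sets $A_1,\dots,A_j\subseteq\bG$. By independence, $\E Z\le(\E Y(\bG))^j$. If no suitable deletion exists, then choosing $A_1,\dots,A_j$ one at a time shows that $Z\ge(2\E Y(\bG))^j$. By Markov's inequality, this has probability at most $2^{-j}$.\qed

\end{document}
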